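\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[left=3.25cm,right=3.25cm,top=2.5cm,bottom=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\Spec}{Spec}
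\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\adj}{adj}
\setlist[enumerate]{leftmargin=0.75cm,label=(\roman*)}

\title{Undecidability of Galois descent for real torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine variety, torus action, real structure, real form, linearization, undecidability}
\subjclass[2020]{14R20, 14L30, 11E72, 14P99, 03D35}

\begin{document}

\begin{abstract}
Let a real torus act on a real affine variety which contains an invariant cylinder of large enough rank. We prove that no algorithm decides whether an equivariant real form of this variety is trivial. For large multiples of a representation, this happens exactly when there is a non-constant invariant. We also prove that linearizability is undecidable for polynomial circle actions on $\R^{2m}$, with $m$ large, even among the actions which are free outside one point and have a linear complexification.
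\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Altmann and Hausen \cite{AH} describe normal complex affine varieties with a torus action by polyhedral divisors. Their description has been carried over to non-split tori by Langlois \cite{La} in complexity one, by Dubouloz and Liendo \cite{DL} for the circle $\s^1$, and by Gillard \cite{Gi,Gi2} in general. A real torus action is thus given by a complex one together with a descent datum. To turn this presentation into a classification, one has to tell when two descent data are equivalent.

The best known instance is the linearization problem over $\R$. The affine plane has no nontrivial real form \cite{Ka}, and actions of one-dimensional real tori on $\A^3_\R$ are linearizable \cite{KR}. On the other hand, Freudenburg and Moser-Jauslin \cite{FMJ} found a circle action on $\A^4_\R$ which is linearizable over $\C$ and not over $\R$. Moser-Jauslin \cite{MJ} then built infinite families of circle forms of linear actions, and classified their members by an explicit congruence. All these examples come from equivariant vector bundles, and they are distinguished with the help of a finite isotropy group.

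One could hope for such a criterion in general, at least when the complex action is as simple as possible. We show that there is none.

\medskip

We write $(X,\sigma)$ for an affine $\R$-variety, where $X$ is a $\C$-variety and $\sigma$ is an $\R$-structure, that is, an antiregular involution. Likewise $(G,\tau)$ denotes a real algebraic group. Suppose that $G$ acts on $X$. We call $\sigma$ \emph{compatible} if $\sigma(g\cdot x)=\tau(g)\cdot\sigma(x)$. Two compatible $\R$-structures are \emph{equivalent} if they are conjugate by a $G$-equivariant automorphism of $X$.

Let $\OO$ be the real coordinate ring of $(X,\sigma)$. We say that $(X,\sigma)$ has an \emph{invariant cylinder of rank $N$} if there is a nonzero invariant $r\in\OO$ such that
\[
\OO[1/r]=U[\xi_1,\dots,\xi_N]
\]
is a polynomial ring in invariant variables $\xi_j$ over a $G$-stable subalgebra $U$. Finally, $\KK\subset\N$ denotes the halting set. It is computably enumerable and not computable.

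\begin{theoremA}\label{A}
There is an integer $N$ with the following property. Let $(G,\tau)$ be a real torus, or any real reductive group, acting on an affine $\R$-variety $(X,\sigma)$ with an invariant cylinder of rank $N$. Then there is a computable sequence $(\sigma_\nu)_{\nu\in\N}$ of compatible $\R$-structures on $X$ such that:
\begin{enumerate}
\item if $\nu\in\KK$, then $\sigma_\nu$ is equivalent to $\sigma$;
\item if $\nu\notin\KK$, then the algebraic quotient of $(X,\sigma_\nu)$ has no nontrivial $\mathbb{G}_{a,\R}$-action, so it is not isomorphic to the quotient of $(X,\sigma)$; and
\item for every $\nu$, the $\R$-varieties $(X,\sigma)$ and $(X,\sigma_\nu)$ have equivariantly isomorphic dense open subsets containing all their real points.
\end{enumerate}
In particular, no algorithm decides whether a compatible $\R$-structure on $X$ is equivalent to $\sigma$.
\end{theoremA}

Here the complex variety and the complex action are fixed in advance, and only the descent datum varies. For linear actions we obtain a dichotomy.

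\begin{theoremA}\label{B}
Let $V$ be a real representation of a real torus $T$, and let $m>N$.
\begin{enumerate}
\item If $\R[V]^T=\R$, then every compatible $\R$-structure on $V_\C^{\oplus m}$ is equivalent to the standard one.
\item If $\R[V]^T\neq\R$, then no algorithm decides whether such a structure is equivalent to the standard one.
\end{enumerate}
\end{theoremA}

For the circle we can also arrange that the underlying $\R$-variety is an affine space. We call \emph{Hopf action} the action of $\s^1$ on $\R^{2m}=\C^m$ by scalar multiplication.

\begin{theoremA}\label{C}
For every $m>N$ there is a computable sequence $(\mu_\nu)$ of polynomial $\s^1$-actions on $\A^{2m}_\R$, with rational coefficients, such that:
\begin{enumerate}
\item every $\mu_\nu$ is conjugate to the Hopf action by a complex polynomial automorphism;
\item every $\mu_\nu$ is conjugate to the Hopf action by a birational diffeomorphism of $\R^{2m}$; and
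\item $\mu_\nu$ is linearizable by a real polynomial automorphism if and only if $\nu\in\KK$.
\end{enumerate}
The same holds for the group $\{\pm1\}$ and its antipodal action on $\A^m_\R$.
\end{theoremA}

These actions are free outside a single point, so nothing can be read from their fixed loci or isotropy strata. The integer $N$ comes from a Diophantine definition of $\KK$, and we do not estimate it. We prove no undecidability in small dimension, nor for equivalence after multiplying by a representation.

\medskip

The proofs rest on one construction. We remove from $(X,\sigma)$ a divisor $\{1+P^2=0\}$, and we glue it back along an automorphism which has a pole on it. The result is trivial when a certain conic has a suitable point, which is always so over $\C$. It is also trivial when enough locally nilpotent derivations annihilate $P$. Whether these derivations exist is governed by a Diophantine equation.

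Several ingredients are classical. The encoding of integers by an elliptic curve goes back to Denef \cite{De}. The use of a conic to express multiplication is due to Kim and Roush \cite{KiR} (see also \cite{Ei}), and \S\ref{SubQuad} is a projective variant of their argument. Our gluing map is modelled on Nagata's automorphism \cite{Na}. The derivation calculus of \S\ref{SubTest} is in the spirit of \cite{KK}. Rigidity is proved by Makar-Limanov's degeneration method \cite{ML}, which also underlies the recent counterexample to cancellation \cite{OAI}. For other decision problems about varieties, see \cite{Po,KBC}.

\medskip

In \S\ref{SecDio} we convert Diophantine equations into statements about derivations. In \S\ref{SecGlue} we define the regluing and give the two criteria for its triviality. In \S\ref{SecRigid} we prove the rigidity statement. The main results are deduced in \S\ref{SecMain}.

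\section{Notation}\label{SecNot}

An $\R$-variety is geometrically integral. Reductive groups need not be connected. A subscript $\C$ denotes extension of scalars.

The data of Theorem \ref{A} are defined over a finitely generated field $\Bbbk\subset\R$. A sequence of $\R$-structures is \emph{computable} if an algorithm outputs their values on fixed generators of $\C[X]$, as polynomials over $\Bbbk(i)$ in these generators.

We abbreviate \emph{locally nilpotent derivation} to LND, and we use the following facts about an LND $\partial$ of a domain of characteristic zero \cite[Chapter 1]{Fr}. Its kernel is factorially closed: if $\partial$ kills a nonzero product, then it kills the factors. It remains an LND when we multiply it by an element of its kernel, or invert such an element. Every finite set lies in a finitely generated $\partial$-stable subalgebra. If the domain is affine and $\partial\ne0$, then the domain has transcendence degree one over the kernel.

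Let $\QQ$ be an $\N$-filtered algebra such that $\gr\QQ$ is a finitely generated domain. A nonzero derivation $\partial$ of $\QQ$ has finite degree, and it induces a nonzero homogeneous derivation $\bar\partial$ of $\gr\QQ$. If $\partial$ restricts to an LND of a subalgebra $B$, then $\bar\partial$ restricts to an LND of $\gr B$.

\section{Diophantine equations and locally nilpotent derivations}\label{SecDio}

\subsection{Systems of quadrics}\label{SubQuad}

Let $E$ be the elliptic curve $\eta^2=s^3+s+1$ over $\Q$. Its $j$-invariant $6912/31$ is not an integer, so $\mathrm{End}(E_\C)=\Z$. Hence every rational map $E^2_\C\dashrightarrow E_\C$ is a morphism $(p_1,p_2)\mapsto n_1p_1+n_2p_2+p_0$. We call $(n_1,n_2)\in\Z^2$ its \emph{linear part}.

Let $f=1+s^2:E\to\PP^1$. Let $\mathcal{C}\to E\times E$ be the pull-back by $f\times f$ of the conic bundle
\[
\{a_0b_0w_0^2=a_1b_0w_1^2+a_0b_1w_2^2\}\subset\PP^1\times\PP^1\times\PP^2 .
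\]

\begin{lemma}\label{conic}
Let $\varphi,\varphi':E^2_\C\to E_\C$ be morphisms.
\begin{enumerate}
\item If their linear parts are independent, then $(\varphi,\varphi')$ has no rational lift to $\mathcal{C}_\C$.
\item If they are homomorphisms with dependent linear parts, then $(\varphi,\varphi')$ lifts to a morphism $E^2_\R\to\mathcal{C}_\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $(\varphi,\varphi')$ is \'etale and surjective, and $f$ has a simple zero at $(s,\eta)=(i,1)$. So $u=f\circ\varphi$ and $u'=f\circ\varphi'$ are local parameters at some point of $E^2_\C$. The form $w_0^2-uw_1^2-u'w_2^2$ is anisotropic over $\C((u))((u'))$.

(ii) The map factors as a homomorphism $E^2\to E$ followed by $p\mapsto(np,n'p)$. Since $\mathcal C$ is projective and $E$ is a smooth curve, it is enough to lift the second map over $\R(E)$. If $nn'=0$, the conic is defined by a degenerate form, so it has a point. Otherwise it is defined by $\langle1,-f(np),-f(n'p)\rangle$. As $f=1+s^2$, this form is indefinite at every ordering of $\R(E)$. By a theorem of Witt \cite{Wi}, every such form of dimension at least $3$ over the function field of a real curve is isotropic.
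\end{proof}

\begin{proposition}\label{quadrics}
There are an integer $d$ and an algorithm which associates with $\nu\in\N$ finitely many nonzero quadratic forms $Q_j$ in $d$ variables over $\Q[s_1,s_2]$, such that:
\begin{enumerate}
\item if $\nu\in\KK$, then the coordinates of the common zeros of the $Q_j$ in $\R[s_1,s_2]^d$ generate the unit ideal; and
\item if $\nu\notin\KK$, then the $Q_j$ have no nonzero common zero in $\C(s_1,s_2)^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Ma}, there is a finite system $\Sigma$ of equations $n_j=1$, $n_h+n_j=n_k$ and $n_hn_j=n_k$ which has an integer solution with $n_0=\nu$ if and only if $\nu\in\KK$.

We define a projective scheme $Z_\nu\to E^2$ over $\Q$. A point above $(p_1,p_2)$ consists first of points $\varphi_j,\psi_j\in E$, one pair for each unknown $n_j$. We impose $\varphi_0=\nu p_1$. We impose $\varphi_j=p_1$ for each equation $n_j=1$, and $\varphi_h+\varphi_j=\varphi_k$ for each equation $n_h+n_j=n_k$. The point also includes one point of $\mathcal C$ above each of the pairs
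\[
(\varphi_j,p_1),\qquad(\psi_j,p_2),\qquad(\varphi_j+\psi_j,p_1+p_2),
\]
and one above $(\varphi_k+\psi_j,\varphi_h+p_2)$ for each equation $n_hn_j=n_k$.

Suppose that $Z_\nu$ has a rational section over $\C$. By Lemma \ref{conic} (i), the linear parts of $\varphi_j$ and $\psi_j$ have the form $(n_j,0)$ and $(0,n_j)$. The last pair shows that $(n_k,n_j)$ and $(n_h,1)$ are dependent. So the $n_j$ solve $\Sigma$ with $n_0=\nu$. Conversely, given such a solution, put $\varphi_j=n_jp_1$ and $\psi_j=n_jp_2$. Lemma \ref{conic} (ii) then gives a section over $\R$ which is defined on all of $E^2$.

The generic fibre of $Z_\nu$ lies in a fixed product of projective planes. Only the condition $\varphi_0=\nu p_1$ depends on $\nu$, and it is linear in the coordinates of $\varphi_0$. So a fixed Segre--Veronese embedding in some $\PP^{d'-1}$ makes all the equations linear. We square them, add the quadrics defining the image of the embedding, and clear denominators. We get quadratic forms in $d'$ variables over $O=\Q[(E\setminus\{0\})^2]$ which define the generic fibre as a set.

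The algebra $O$ is free of rank $4$ over $\Q[s_1,s_2]$. Expanding in a basis gives forms $Q_j$ in $d=4d'$ variables, of which we keep the nonzero ones. A nonzero common zero over $\C(s_1,s_2)$ gives a rational section, which proves (ii). A section over $\R$ gives a rank one direct summand of $O_\R^{d'}$ consisting of common zeros. This is a nonzero direct summand of $\R[s_1,s_2]^d$, which proves (i).
\end{proof}

\subsection{Test triples}\label{SubTest}

Let $A$ be a polynomial ring over $\R$, let $c$ be one of its variables, and let $F\in A$ be nonzero. We denote by $\EE(F,c)$ the $\R$-span of
\[
\{\partial c\ \mid\ \partial\text{ is an LND of }A,\ \partial F=0,\ \partial^2c=0\}.
\]
Every automorphism of $A$ fixing $F$ and $c$ preserves $\EE(F,c)$. Apply this to $\exp(t\delta)$ for all $t\in\R$. We find that every LND $\delta$ killing $F$ and $c$ preserves $\EE(F,c)$.

We call $F$ \emph{rigid} if, for every affine $\C$-domain $C$, every LND of $A_\C\otimes_\C C$ which kills $F$ also kills $A$.

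\begin{definition}
A \emph{test triple} is a triple $(F,c,\varepsilon)$ as above, where $\varepsilon\in A$ is nonzero and $F$ is divisible by a variable which does not occur in $\varepsilon$. It is \emph{absorbing} if $\varepsilon^3\in\EE(F,c)$. It is \emph{rigid} if $F$ is rigid.
\end{definition}

\begin{proposition}\label{test}
There is a computable sequence of test triples $(F_\nu,c,\varepsilon)$, with rational coefficients, in a fixed polynomial ring $A$. The triple is absorbing if $\nu\in\KK$ and rigid if $\nu\notin\KK$.
\end{proposition}

\begin{proof}
$\bullet$ \textit{\textbf{Step 1}: Definition of the triple.}

Let $Q_j$ be the forms of Proposition \ref{quadrics}. Let $A_1$ be the polynomial ring in $s_1,s_2$, in $a_1,\dots,a_{2d}$, and in the entries of $2d$ column vectors $b_1,\dots,b_{2d}$ of length $d$. Put $a=\prod a_k$ and $b=(b_1,\dots,b_d)$, and let
\[
t_j=\sum_{k=1}^{2d}a_kQ_j(b_k),\quad F_1=s_1s_2\,a\prod_jt_j,\quad c_1=\mathrm{tr}(b_{d+1},\dots,b_{2d}),\quad m_1=a\det b .
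\]
We take $c_1$ as a variable in place of the first entry of $b_{d+1}$. Let $(A_2,F_2,c_2,m_2)$ be a second copy of these data, and put
\[
A=(A_1\otimes A_2)[y,z],\qquad F_\nu=F_1F_2(c_2-yz),\qquad c=c_1,\qquad\varepsilon=m_1m_2y .
\]
The variable $s_1$ divides $F_\nu$ and does not occur in $\varepsilon$.

\smallskip
$\bullet$ \textit{\textbf{Step 2}: If $\nu\in\KK$, then $m_1$ lies in the ideal generated by $\EE(F_1,c_1)$.}

Let $v\in\R[s_1,s_2]^d$ be a common zero of the $Q_j$, and let $I$ be a set of $d$ indices. Let $b_I$ be the matrix with columns $b_k$, $k\in I$. Let $\theta_k$ be the determinant obtained from it by replacing $b_k$ with $v$. Define $\partial b_k=(a/a_k)\theta_kv$ for $k\in I$, and let $\partial$ kill $s_1$, $s_2$, the $a_k$ and the other columns.

Then $\partial\theta_k=0$, so $\partial$ is an LND and $\partial^2c_1=0$. Cramer's rule reads $\sum\theta_kb_k=\det(b_I)v$, and hence
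\[
\partial t_j=2a\det(b_I)\,Q_j(v)=0 .
\]
Take $I=(\{1,\dots,d\}\setminus\{k\})\cup\{d+h\}$. Then $\partial c_1=\pm(a/a_{d+h})\,v_h\,(\adj(b)v)_k$. So the ideal contains the entries of $av_h\adj(b)v$. Multiplying by $b$, we see that it contains $m_1v_h^2$. By Proposition \ref{quadrics} (i), the elements $v_h^2$ generate the unit ideal as $v$ and $h$ vary.

\smallskip
$\bullet$ \textit{\textbf{Step 3}: If $\nu\in\KK$, then the triple is absorbing.}

Write $\EE=\EE(F_\nu,c)$. For $k=1,2$, let $\partial_k$ be an LND of $A_k$ which kills $F_k$ and $\gamma_k=\partial_kc_k$. For $H\in A_2[y,z]$, the LND $H\partial_1$ shows that $\gamma_1H\in\EE$. Each of
\[
\delta_y=\gamma_2\frac{\partial}{\partial y}+z\partial_2,\qquad\delta_z=\gamma_2\frac{\partial}{\partial z}+y\partial_2
\]
is a sum of two commuting LNDs, and kills $A_1$ and $F_\nu$. So $h_1\delta_y$ and $h_1\delta_z$ preserve $\EE$ for all $h_1\in A_1$. For $h_2\in A_2$ we obtain
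\[
h_1\delta_y(\gamma_1h_2y^4)-h_1\delta_z(\gamma_1h_2y^3z)=3(h_1\gamma_1)(h_2\gamma_2)y^3\in\EE .
\]
By Step 2, $\varepsilon^3=m_1^3m_2^3y^3$ is a sum of such elements.

\smallskip
$\bullet$ \textit{\textbf{Step 4}: If $\nu\notin\KK$, then the triple is rigid.}

We first show that $F_1$ is rigid. An LND of $(A_1)_\C\otimes C$ killing $F_1$ kills $s_1$, $s_2$, the $a_k$ and the $t_j$. It therefore defines a $\Ga$-action on $\A^{2d^2}_K\times\Spec C_K$, where $K=\C(s_1,s_2,a_1,\dots,a_{2d})$. The $K$-points are dense. Along the orbit of a $K$-point, the $b_k$ are vectors of polynomials in one variable over $K$, and the $t_j$ are constant.

Suppose that some $b_k$ is not constant along this orbit. The coefficients of the highest power of the variable are vectors $b_k^0$, not all zero, with $\sum_ka_kQ_j(b_k^0)=0$ for all $j$. We may assume that their entries are polynomials in the $a_k$ over $\C(s_1,s_2)$. Fix a monomial order. For $b^0_k\neq0$, let $M_kv_k$ be the leading term of $b_k^0$, where $M_k$ is a monomial and $v_k\in\C(s_1,s_2)^d$.

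The monomials $a_kM_k^2$ are pairwise distinct, by parity. For the index $k$ giving the largest one, we get $Q_j(v_k)=0$ for all $j$. This contradicts Proposition \ref{quadrics} (ii). So the $b_k$ are invariant, and $F_1$ is rigid.

Now an LND of $A_\C\otimes C$ killing $F_\nu$ kills $F_1$, $F_2$ and $c_2-yz$. Hence it kills $A_1$ and $A_2$, then $yz$, and finally $y$ and $z$.
\end{proof}

\section{Regluing along a divisor without real points}\label{SecGlue}

\subsection{The construction}\label{SubCons}

Fix a test triple $(F,c,\varepsilon)$ in a polynomial ring $A$. Let $\OO$ be the coordinate ring of an affine $\R$-variety with an action of a real reductive group $G$. Suppose given an invariant cylinder $\OO[1/r]=U[\xi]$ of rank $\dim A+2$. Suppose also given $\beta\in U^G$ such that
\[
q=x_1^2+x_2^2-\beta x_3^2
\]
is anisotropic over $\Frac(U^G)$.

We identify the $\xi_j$ with $x_1,x_2,x_3$ and with the variables of $A$ other than $c$. With $R=U\otimes A$, this gives
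\[
\OO[1/r]=R[x]/(c-q),\qquad x=(x_1,x_2,x_3).
\]
In particular $R$ is a subring of $\OO[1/r]$. Note that $r$ is a unit of $U$. Let $f_1,\dots,f_p$ be nonzero generators of $U^G$, and put
\[
P=r^n\beta f_1\cdots f_pF\in R^G,\qquad\pi=1+P^2 ,
\]
where $n$ is so large that $P\in r\OO$. Let $\lambda=P\rho(\pi)$, where $\rho(\pi)$ is the Taylor polynomial of degree $7$ of $(1-\pi)^{-1/2}$. Then
\begin{equation}\label{lambda}
\lambda^2+1\equiv0\pmod{\pi^8}.
\end{equation}

A \emph{tangent pair} $(q',L')$ consists of a quadratic form $q'\in R[x]$, nondegenerate over $\Frac R$, and a linear form $L'\in R[x]$ which is isotropic for the dual form. The linear derivation $\Jac(q',L',\cdot)$ is then a nilpotent element of $\mathfrak{so}(q')$. Hence
\[
\Delta(q',L')=\tfrac12L'\,\Jac(q',L',\cdot)
\]
is an $R$-linear LND which kills $q'$ and $L'$, and its cube kills each $x_j$.

\begin{lemma}\label{approx}
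Let $\Delta$ and $\Delta'$ come from tangent pairs which are congruent modulo $\pi^8$, and let $e\in R$. Then the automorphisms $\Theta=\exp(e\Delta/\pi)$ and $\Theta'=\exp(e\Delta'/\pi)$ of $R[1/\pi][x]$ satisfy $\Theta(R[x])=\Theta'(R[x])$.
\end{lemma}

\begin{proof}
The polynomials $\Theta^{\pm1}(x_j)$ have degree at most $3$ and lie in $\pi^{-2}R[x]$. So $\pi^2x_j\in\Theta(R[x])$. The difference $\Theta'(x_j)-\Theta(x_j)$ has degree at most $3$ and lies in $\pi^6R[x]$. It therefore belongs to $\Theta(R[x])$. This gives one inclusion, and the other follows by symmetry.
\end{proof}

We use the tangent pair
\[
q_\lambda=x_1^2-\lambda^2x_2^2-\beta x_3^2,\qquad L=x_1+\lambda x_2 .
\]
From now on $\Delta=\Delta(q_\lambda,L)$, and $\Theta_e=\exp(e\Delta/\pi)$ for $e\in R^G$. We have $\Theta_e\Theta_{e'}=\Theta_{e+e'}$, and
\begin{equation}\label{theta}
\Theta_eL=L,\qquad\Theta_ex_3=x_3+\frac{\lambda eL^2}{\pi},\qquad\Theta_ex_2=x_2-\frac{\beta eLx_3}{\pi}-\frac{\beta\lambda e^2L^3}{2\pi^2}.
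\end{equation}
Moreover $\Theta_eq=q_\lambda+(1+\lambda^2)(\Theta_ex_2)^2$. By \eqref{lambda} and \eqref{theta},
\begin{equation}\label{diff}
\Theta_eq-\Theta_{e'}q\in(e-e')\,\pi R[x].
\end{equation}

\begin{definition}
Let $\QQ=\OO[1/r\pi]=R[1/\pi][x]/(c-q)$. For $e\in R^G$, let $B_e\subset\QQ$ be the image of $\Theta_e(R[x])$, and let
\[
\OO_e=B_e\cap\OO[1/\pi].
\]
\end{definition}

These are $G$-stable subalgebras of $\QQ$. They depend only on $e$ modulo $\pi$, because $\Theta_{\pi h}$ is an automorphism of $R[x]$. The algebra $\OO_e$ contains $r$ and $P/r$. Since $B_e[1/\pi]=\QQ$, we have
\begin{equation}\label{charts}
\OO_e[1/\pi]=\OO[1/\pi],\qquad\OO_e[1/r]=B_e .
\end{equation}
Finally $\OO_0=\OO$, as $r$ and $\pi$ generate the unit ideal of $\OO$.

\subsection{Two criteria for triviality}

The construction commutes with extension of scalars to $\C$, and the results of this subsection hold over both $\R$ and $\C$.

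\begin{lemma}\label{extend}
Let $e,\gamma\in R^G$. Let $g_t$ be an automorphism of $\QQ[t]$ which fixes $t$ and $P$, with $g_0=\mathrm{id}$. Suppose that $g_t(B_e)=B_{e+t\gamma}$ whenever $t$ is specialized to a power of $P$. Then, for $t=P^{4n}$ with $n$ large, $g_t$ restricts to an automorphism of $\OO[1/\pi]$ which maps $\OO_e$ onto $\OO_{e+\gamma}$.
\end{lemma}

\begin{proof}
For each of the finitely many generators $h$ of $\OO[1/\pi]$, we have $g_t^{\pm1}(h)\in h+t\QQ[t]$. As $P\in r\OO$, these elements lie in $\OO[1/\pi]$ when $t=P^{4n}$ and $n$ is large. Also $P^{4n}\equiv1$ modulo $\pi$, so $B_{e+t\gamma}=B_{e+\gamma}$.
\end{proof}

\begin{proposition}\label{squares}
Suppose that $\beta=u^2+v^2$ with $u,v\in U$. For every $e\in R^G$, some automorphism of $\OO[1/\pi]$ maps $\OO$ onto $\OO_e$. If $u$ and $v$ are invariant, it can be chosen equivariant. In particular, $(\OO_e)_\C$ is always equivariantly isomorphic to $\OO_\C$.
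\end{proposition}

\begin{proof}
We have $(u+\lambda v)(u-\lambda v)\equiv\beta$ modulo $\pi^8$, and $\beta$ divides $P$. So $2(u+\lambda v)$ has an inverse $\kappa\in R$ modulo $\pi^8$. We take $\kappa$ invariant if $u$ and $v$ are. Put
\[
L'=\kappa\bigl(2(u+\lambda v)L-(1+\lambda^2)(ux_1+vx_2+\beta x_3)\bigr).
\]
Up to a scalar, the dual form of $q$ is $\beta(l_1^2+l_2^2)-l_3^2$. It vanishes on $(u,v,\beta)$ and takes the value $\beta(1+\lambda^2)$ on $(1,\lambda,0)$. The associated bilinear form takes the value $\beta(u+\lambda v)$ on these two vectors. It follows that $(q,L')$ is a tangent pair. This pair is congruent to $(q_\lambda,L)$ modulo $\pi^8$.

The derivation $\Delta'=\Delta(q,L')$ kills $c-q$, so $g_t=\exp(te\Delta'/\pi)$ acts on $\QQ[t]$. By Lemma \ref{approx} we have $g_t(B_0)=B_{te}$, and Lemma \ref{extend} applies. Over $\C$ we may take $u=(\beta+1)/2$ and $v=i(\beta-1)/2$.
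\end{proof}

\begin{proposition}\label{absorb}
If $e\in\EE(F,c)$, then $\OO_e$ is equivariantly isomorphic to $\OO$.
\end{proposition}

\begin{proof}
Let $\partial$ be an LND of $A$ which kills $F$ and $\gamma=\partial c\ne0$. It is enough to prove that $\OO_e\cong\OO_{e+\gamma}$ equivariantly, for every $e\in A$.

Extend $\partial$ to $R[1/\pi][x]$ so that it kills $U$ and $x$. It then kills $P$ and commutes with $\Delta$. The element $h=(\Theta_{t\gamma}q-q)/\gamma$ is a polynomial in $t$, $\gamma$, $\beta$, $P$, $1/\pi$ and $x$. So it is killed by $\partial$, and it vanishes for $t=0$. Put
\[
g_t=\exp(h\partial)\circ\Theta_{t\gamma}.
\]
Then $g_t(c-q)=c+h\gamma-\Theta_{t\gamma}q=c-q$. Hence $g_t$ induces an equivariant automorphism of $\QQ[t]$ which fixes $t$ and $P$, with $g_0=\mathrm{id}$.

Let $t$ be a power of $P$, and put $e'=e+t\gamma$. We have $g_t\Theta_e=\Theta_{e'}\exp(\delta)$, where $\delta$ is the LND
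\[
\delta=\Theta_{-e'}\circ h\partial\circ\Theta_{e'}=\frac{\Theta_{-e}q-\Theta_{-e'}q}{\gamma}\Bigl(\partial+\frac{\partial(e)}{\pi}\Delta\Bigr).
\]
By \eqref{diff}, the first factor lies in $\pi R[x]$. So $\delta$ preserves $R[x]$, and $g_t(B_e)=B_{e'}$. We conclude by Lemma \ref{extend}.
\end{proof}

\section{Rigidity of the quotient}\label{SecRigid}

We keep the setting of \S\ref{SubCons} and take $e=\varepsilon^3$.

\begin{theorem}\label{rigid}
If the test triple is rigid, then $\OO_e^G$ has no nonzero LND.
\end{theorem}

Since $G$ is reductive, $B_e^G$ is the image of $\Theta_e(R^G[x])$. So $\OO_e^G$ is obtained from $\OO^G$ by the same construction, with the same $P$. We may therefore assume in this section that $G$ is trivial.

\subsection{The graded algebra}

We filter $\QQ$ by the degree in $x$, giving degree $0$ to $R[1/\pi]$. Then $\gr\QQ=R[1/\pi][x]/(q)$ is a geometrically integral affine algebra. By \eqref{theta}, the subalgebra $\gr B_e$ contains $R$, $L$, and the leading form $w$ of $\Theta_ex_2$. They satisfy
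\begin{equation}\label{cube}
2\pi^2w=-\beta\lambda\,(\varepsilon^2L)^3 .
\end{equation}

\begin{lemma}\label{graded}
The algebra $(\gr B_e)_\C$ is finitely generated, and $\{\pi=w=0\}$ has codimension at least $2$ in its spectrum.
\end{lemma}

\begin{proof}
Both assertions are local on $\Spec R_\C$, and they are clear where $\pi\neq0$. So we may work over $R'=R_\C[1/\beta(P+\lambda_0)]$, where $\lambda_0=\pm i$. A prime will denote base change to $R'$.

We first note that $e$ is not a zero divisor modulo $\pi$. Indeed, $\pi$ has constant term $1$ as a polynomial in a variable which does not occur in $e$. So $\pi$ is not a zero divisor modulo $e$, and this relation is symmetric for nonzero elements of a domain.

In $R'$ we have $\lambda\equiv\lambda_0$ modulo $\pi^8$. By Lemma \ref{approx}, whose proof applies over $R'$, we may compute $B_e'$ with the tangent pair $(q,x_1+\lambda_0x_2)$. Consider the symmetric bilinear form on $\QQ'^2$ with matrix
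\[
\begin{pmatrix}\ell_{11}&\ell_{12}\\ \ell_{12}&\ell_{22}\end{pmatrix}
=\begin{pmatrix}x_1+\lambda_0x_2&x_3\\x_3&(x_1-\lambda_0x_2)/\beta\end{pmatrix}.
\]
Its determinant is $c/\beta$. Put $e_0=\lambda_0e$, and let $(g_{jk})$ be the Gram matrix of the vectors
\[
\mathbf v_1=(1,0),\qquad\mathbf v_2=(e_0\ell_{11}/\pi,\,1),\qquad\mathbf v_3=(0,\pi)=\pi\mathbf v_2-e_0g_{11}\mathbf v_1 .
\]
The exponential attached to our tangent pair sends $\ell_{11},\ell_{12},\ell_{22}$ to $g_{11},g_{12},g_{22}$. So the six elements $g_{jk}$ generate the $R'$-algebra $B_e'$.

Identify $\gr\QQ'$ with the even part of $R'[1/\pi][S_1,S_2]$ by $\ell_{jk}=S_jS_k$. The leading form of $g_{jk}$ is $\omega_j\omega_k$, where
\[
\omega_1=S_1,\qquad\omega_2=e_0S_1^3/\pi,\qquad\omega_3=\pi S_2 .
\]
Its degree is $d_j+d_k$, with $(d_1,d_2,d_3)=(\frac12,\frac32,\frac12)$. As $e_0$ is not a zero divisor modulo $\pi$, the algebra
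\[
\Omega=R'[\omega_1,\omega_2,\omega_3]/(\pi\omega_2-e_0\omega_1^3)
\]
has no $\pi$-torsion. It therefore embeds in $R'[1/\pi][S_1,S_2]$. Hence the relations among the $\omega_j\omega_k$ are generated by the $2\times2$ minors of the matrix $(\omega_j\omega_k)$ and by the three elements $(\pi\omega_2-e_0\omega_1^3)\omega_j$.

These relations lift to the following identities in $B_e'$:
\[
g_{hj}g_{kl}-g_{hl}g_{kj}=\frac c\beta\det(\mathbf v_h,\mathbf v_k)\det(\mathbf v_j,\mathbf v_l),\qquad\pi g_{2j}-e_0g_{11}g_{1j}=g_{3j}.
\]
The determinants for the pairs $(1,2)$, $(1,3)$ and $(2,3)$ are $1$, $\pi$ and $e_0g_{11}$. So, if $g_{jk}$ has weight $d_j+d_k$, each right-hand side has smaller weight than its left-hand side.

Now write an element of $B_e'$ as a polynomial in the $g_{jk}$ of least possible weight. Its part of top weight is not a relation among the leading forms, since otherwise the identities would lower the weight. Thus the $\omega_j\omega_k$ generate $\gr B_e'$, and this algebra is the even part of $\Omega$.

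We have $L-\ell_{11}\in\pi^8x_2R'$ and $\pi^2x_2\in\gr B_e'$. So \eqref{cube} gives $w\equiv\frac12\beta\lambda_0\omega_2^2$ modulo $\pi$. The locus $\{\pi=w=0\}$ is thus the image of $\{\pi=\omega_2=e_0\omega_1=0\}\subset\A^3_{R'}$. This set is defined by a regular sequence, so its dimension is at most $\dim R'$. Finally $\dim\gr B_e'=\dim R'+2$.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}}

Suppose that $\partial$ is a nonzero LND of $\OO_e$. It extends to a derivation of $\QQ$. The induced derivation $\bar\partial\neq0$ of $\gr\QQ$ restricts to an LND of $\gr\OO_e$.

\smallskip
$\bullet$ \textit{\textbf{Step 1}: The derivation $\bar\partial$ kills $P$.}

By \eqref{charts} and Lemma \ref{graded}, there is a finitely generated $\bar\partial$-stable subalgebra $\Lambda\subset(\gr\OO_e)_\C$ which contains $r$ and $P/r$, and such that $\Lambda[1/r]=(\gr B_e)_\C$. The group $\Ga$ acts on $\Spec\Lambda$, and $\{\pi=0\}$ is contained in $\{r\neq0\}$. The closed set $\{\pi=w=0\}$ has codimension at least $2$, so a general orbit avoids it.

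Along such an orbit, $P$ is a polynomial $P(t)$. At a zero of $\pi$, all the functions in \eqref{cube} are regular, and $w$, $\beta$ and $\lambda$ do not vanish. So the order of this zero is divisible by $3$. Therefore $P(t)+i=h_1^3$ and $P(t)-i=h_2^3$ with $h_1,h_2\in\C[t]$. The three linear factors of $h_1^3-h_2^3=2i$ are constant, so $h_1$ and $h_2$ are constant. Hence $\bar\partial P=0$.

\smallskip
$\bullet$ \textit{\textbf{Step 2}: The derivation $\bar\partial$ kills $R$.}

As $P=r\cdot(P/r)$, it kills $r$. So $\bar\partial$ is an LND of $\gr\QQ=(\gr\OO_e)[1/r\pi]$. It kills the factors $f_j$ and $F$ of $P$, and in particular it kills $U$.

We have $\gr\QQ=(A\otimes C)[1/\pi]$, where $C=U[x]/(q)$ is geometrically integral. For $n$ large, $\pi^n\bar\partial$ is an LND of $A\otimes C$ which kills $F$. As $F$ is rigid, it kills $A$.

\smallskip
$\bullet$ \textit{\textbf{Step 3}: Conclusion.}

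The field $K=\Frac R$ is purely transcendental over $\Frac U$, so $q$ is anisotropic over $K$. By Step 2, $\bar\partial$ induces a nonzero homogeneous $K$-linear LND of $K[x]/(q)$. Its kernel contains a nonzero form $h$ of positive degree.

The conic $\{q=0\}$ has no $K$-point, so $h$ vanishes at two or more of its geometric points. Over $\overline K$, the invariant open set $\{h\neq0\}$ of the cone is thus a $\mathbb G_m$-bundle over $\PP^1$ minus at least two points. Every morphism from $\A^1$ to it is constant. So the $\Ga$-action is trivial, which is a contradiction. \qed

\section{Proofs of the main results and examples}\label{SecMain}

Let $A$ and $(F_\nu,c,\varepsilon)$ be as in Proposition \ref{test}. We put $N=\dim A+3$ and $e=\varepsilon^3$.

\subsection{Varieties with an invariant cylinder}

\begin{proof}[Proof of Theorem \ref{A}]
Adjoin $\xi_N$ to $U$ and put $\beta=\xi_N$. Since the variety is geometrically integral, $-1$ is not a square in its function field. So a nonzero sum of two squares in $\Frac(U^G)$ has even order in $\xi_N$, and $q$ is anisotropic over this field. We can therefore apply \S\ref{SubCons} to $(F_\nu,c,\varepsilon)$.

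Proposition \ref{squares} gives an equivariant automorphism $g$ of $\OO_\C[1/\pi]$ with $g(\OO_\C)=(\OO_e)_\C$. Let $\sigma_\nu$ be the compatible $\R$-structure on $X$ with comorphism $g^{-1}\circ\sigma^\sharp\circ g$. The real coordinate ring of $(X,\sigma_\nu)$ is equivariantly isomorphic to $\OO_e$.

The map $g$ is given by explicit formulas over $\Bbbk(i)$. The two large exponents which occur in it are found by testing membership in $r\OO$ and in $\OO_\C[1/\pi]$, which is effective. So the sequence $(\sigma_\nu)$ is computable.

If $\nu\in\KK$, the triple is absorbing, and Proposition \ref{absorb} gives (i). If $\nu\notin\KK$, then $\OO_e^G$ has no nonzero LND, by Theorem \ref{rigid}. But $r^n\partial/\partial\xi_1$ is a nonzero LND of $\OO^G$ for $n$ large. This gives (ii). Finally $\pi=1+P^2$ vanishes at no real point of $\Spec\OO$ or of $\Spec\OO_e$, so (iii) follows from \eqref{charts}.
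\end{proof}

\subsection{Linear actions of real tori}

\begin{proof}[Proof of Theorem \ref{B}]
(i) There is no non-constant invariant monomial, so the weights of $V_\C$ lie in an open half-space. The origin is then the only fixed point of $V_\C^{\oplus m}$, and it is real for every compatible $\R$-structure. Let $\mathfrak m$ be its ideal in the corresponding real algebra. Choose a $T$-stable complement $W$ of $\mathfrak m^2$ in $\mathfrak m$.

By the graded Nakayama lemma, $W$ generates the algebra. By dimension, the algebra is $\mathrm{Sym}(W)$. A real representation of $T$ is determined by its complexification, so $W^*\cong V^{\oplus m}$.

(ii) Let $h\in\R[V]^T$ be nonzero and homogeneous of degree $k>0$. Write the points of $V^{\oplus m}$ as $(v_0,\dots,v_{m-1})$, and put
\[
r=h(v_0),\qquad\xi_j=\frac{dh_{v_0}(v_j)}{kr}\quad(1\le j\le N).
\]
The group $\Ga^N$ acts by $v_j\mapsto v_j+t_jv_0$. This action commutes with $T$, and by Euler's formula it translates the invariant $\xi_j$ by $t_j$. So $\OO[1/r]=U[\xi_1,\dots,\xi_N]$, where $U$ is the algebra of $\Ga^N$-invariants. Theorem \ref{A} applies.
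\end{proof}

\subsection{Circle actions on affine space}

\begin{proof}[Proof of Theorem \ref{C}]
Let $z_0=u+iv$ and $z_1,\dots,z_{m-1}$ be the complex coordinates on $\R^{2m}$, and put $r=u^2+v^2$. Then $\OO[1/r]$ is a polynomial ring over $\R[u,v,1/r]$ in the real and imaginary parts of the invariants $\bar z_0z_j$. We keep $N-1$ of these as the $\xi_j$ and adjoin the others to $\R[u,v,1/r]$ to form $U$.

This time we take $\beta=r$. The algebra $U^G$ is a polynomial ring over $\R[r^{\pm1}]$. Its fraction field has an ordering with $r<0$, so $q$ is anisotropic over it. Apply \S\ref{SubCons} to $(F_\nu,c,\varepsilon)$.

Since $\beta=u^2+v^2$ in $U$, Proposition \ref{squares} gives a real automorphism $g$ of $\OO[1/\pi]$ with $g(\OO)=\OO_e$. It is computable and defined over $\Q$, but it need not be equivariant. Let $\mu_\nu$ be the action on $\A^{2m}_\R$ obtained by transporting the action on $\OO_e$ through $g$.

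Assertion (i) is the last part of Proposition \ref{squares}. Assertion (ii) holds because $\pi$ has no real zero. By (i), a real linear model of $\mu_\nu$ can only be the Hopf action, as one sees on the tangent space at the fixed point. So $\mu_\nu$ is linearizable if and only if $\OO_e\cong\OO$ equivariantly. Now (iii) follows from Proposition \ref{absorb} and Theorem \ref{rigid}.

For the antipodal action on $\A^m_\R$, with real coordinates $z_j$, use $r=\beta=z_0^2$ and the invariants $z_0z_j$.
\end{proof}

\begin{remark}
The equation $u^2+v^2=r$ defines the generic $\s^1$-torsor of the Hopf action. Its class is the cocycle $h$ in the presentations of \cite{DL,Gi}, which can always be removed for quasi-split tori. It is this class which makes the conic $\{q=0\}$ anisotropic over the quotient and split over $\A^{2m}_\R$.
\end{remark}

\begin{remark}
By Tarski's theorem, one can decide whether a given action is linearized by a real automorphism of given degree. So, for $\nu\in\KK$, the least degree of a real automorphism linearizing $\mu_\nu$ is not bounded by any computable function of $\nu$. A complex linearization, in contrast, can be computed from $\nu$.
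\end{remark}

\begin{example}
In $A=\R[c]$, the triple $(c,c,1)$ is a rigid test triple, and the construction needs only a cylinder of rank $3$. The proof of Theorem \ref{C} then gives an explicit circle action on $\A^{2m}_\R$ for every $m\geq3$. It satisfies (i) and (ii) of that theorem, and its quotient has no nontrivial $\mathbb{G}_{a,\R}$-action.
\end{example}

\begin{example}
Theorem \ref{A} also applies when $G$ is trivial. The big cell of $\mathrm{SL}_n$ is a principal open subset isomorphic to $\mathbb G_m^{n-1}\times\A^{n^2-n}$. So, for $n^2-n\geq N$, no algorithm decides whether a real form of the variety $\mathrm{SL}_{n,\C}$ is isomorphic to the variety $\mathrm{SL}_{n,\R}$.
\end{example}

\end{document}
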